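\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\modd}{mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\eff}{eff}
\DeclareMathOperator{\thick}{thick}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
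\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\X}{\mathcal X}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title{Higher Auslander's formula with and without an enhancement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\M$ be a silting subcategory of a triangulated category $\K$, equipped with an $n$-exact structure $\X$. We show that $\M$ is $n$-cluster tilting in an explicit extension-closed subcategory of $\K/\thick\X$, and that this formula recovers the ambient category whenever one is given. This extends the higher Auslander formula for $n$-abelian categories, as well as the realisation theorems for $n$-exact categories and $n$-stable dg categories. We then show that the enhancement $\K$ cannot be dispensed with: for every $n\geq2$ there is an idempotent complete $(n+2)$-angulated category which does not arise from an $n$-cluster tilting subcategory of any triangulated category.
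\end{abstract}

\maketitle

\section{Introduction}

Iyama's higher Auslander--Reiten theory \cite{I} takes place in $n$-cluster tilting subcategories. Their intrinsic properties are modelled by the $n$-abelian and $n$-exact categories of Jasso \cite{J}, the $(n+2)$-angulated categories of Geiss, Keller and Oppermann \cite{GKO}, and the $n$-exangulated categories of Herschend, Liu and Nakaoka \cite{HLN}. It is a basic question whether such a category can be \emph{realised}, that is, whether it comes from an $n$-cluster tilting subcategory.

Auslander's formula \cite{Au} describes a small abelian category as the quotient of its finitely presented functors by the effaceable ones. Ebrahimi and Nasr-Isfahani \cite[Theorem A]{EN}, and independently Kvamme \cite{Kv1}, proved that a small $n$-abelian category $\M$ is $n$-cluster tilting in the analogous quotient
\[
\frac{\modd\text{-}\M}{\modd_0\text{-}\M}.
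\]
Kvamme \cite{Kv2} later realised all weakly idempotent complete $n$-exact categories, and hence all weakly idempotent complete algebraic $(n+2)$-angulated categories. His proof uses left exact functors instead of a quotient. Mochizuki and Nakaoka \cite{MN} defined $n$-exactness for dg categories, and Tomonaga \cite{To} realised the $n$-stable dg categories, in which every morphism is both an inflation and a deflation. For $n=1$ there are embedding theorems for all exact $\infty$-categories \cite{Kl} and exact dg categories \cite{Ch}.

Our first result treats all $n$, and assumes neither stability nor the vanishing of negative extensions. We encode an enhancement of $\M$ by a triangulated category $\K$ in which $\M$ is silting. Examples are the bounded homotopy category of $\M$, the twisted complexes over a connective dg category, and the finite cell modules over an additive $\infty$-category. An $n$-exact structure is then a class $\X$ of objects of $\K$, which play the role of the admissible $n$-exact sequences (Definition \ref{def:structure}).

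\begin{thmA}[Theorems \ref{thm:main} and \ref{thm:converse}]
Let $\M$ be a silting subcategory of a small triangulated category $\K$, and let $\X$ be an $n$-exact structure. Then $\M$ is equivalent to an $n$-cluster tilting subcategory of an extension-closed subcategory
\[
\B\subseteq\frac{\K}{\thick\X},
\]
and the complexes underlying the objects of $\X$ are exactly the complexes in $\M$ obtained by splicing $n$ conflations of $\B$. Conversely, every realisation of $\M$ compatible with $\K$, in the sense of Theorem \ref{thm:converse}, is of this form.
\end{thmA}

For an $n$-abelian category, $\B$ is $\modd\text{-}\M/\modd_0\text{-}\M$. The proof uses Amiot's method of fundamental domains \cite{Am2}, which was developed further in \cite{IY,Wu,To}. The new point is a description of $\B$ which requires neither projective objects nor weak kernels.

One would like to remove the two remaining hypotheses, namely weak idempotent completeness (which is part of being silting) and the enhancement. Kvamme asked about the first for $n$-exact categories, and about the second for $(n+2)$-angulated categories \cite[Questions 1 and 2]{Kv2}. He and He \cite{HH} recently gave counterexamples to the first question for all $n\geq2$, and to the second for $n=2$. We settle the second question for all $n$.

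\begin{thmB}[Theorem \ref{thm:counter}]
For every $n\geq2$ there is a small idempotent complete $(n+2)$-angulated category $(\M,\Sigma)$ which admits no equivalence, taking $\Sigma$ to $[n]$, with an $n$-cluster tilting subcategory of a triangulated category. If $n$ is even, $\M$ can be taken to be the category of finitely generated free $k[x]/(x^3)$-modules for a suitable field $k$.
\end{thmB}

Extriangulated ambient categories do not help either (Remark \ref{rem:extri}). The proof rests on a necessary condition for realisability: up to rotation, $\Sigma$ must have an $n$-th root on the stable category of short exact sequences in $\modd$-$\M$.

The paper is organised as follows. Section 2 recalls $n$-cluster tilting and silting subcategories and defines $n$-exact structures. In Section 3 we construct $\B$, and in Section 4 we prove Theorem A. Section 5 establishes the necessary condition, and Section 6 gives the examples of Theorem B.

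\subsection{Notation}
Throughout, $n$ is a positive integer. Categories are additive and essentially small, apart from the category $\Mod$-$\M$ of contravariant additive functors from $\M$ to abelian groups. Subcategories are full and closed under isomorphisms. In a triangulated category, $\mathcal Y*\mathcal Z$ consists of the middle terms of triangles $Y\to X\to Z\to Y[1]$ with $Y\in\mathcal Y$ and $Z\in\mathcal Z$. The cocone of a morphism is its cone shifted by $[-1]$.

\section{Preliminaries}

\subsection{$n$-cluster tilting subcategories}
Let $\E$ be an extension-closed subcategory of a triangulated category $\T$. A \emph{conflation} is a sequence $X\to Y\to Z$ in $\E$ which is part of a triangle. Its two morphisms are called an \emph{inflation} and a \emph{deflation}. Both classes are closed under composition. If $\E$ is closed under direct summands, then
\begin{equation}\label{eq:obscure}
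\text{$f$ is a deflation whenever some composite $fh$ in $\E$ is a deflation,}
\end{equation}
and dually. Indeed, the cocone of $(f\ \ fh)$ is an extension of the source of $f$ by the cocone of $fh$, and it has the cocone of $f$ as a summand.

The category $\E$ is extriangulated \cite{NP}, with $\Ext^1_\E(X,Y)=\T(X,Y[1])$. It has higher extension groups $\Ext^i_\E$, whose elements are Yoneda products of elements of $\Ext^1_\E$, and conflations induce long exact sequences \cite{GNP}. We call $\E$ \emph{homological} in $\T$ if it is closed under direct summands and the canonical maps $\Ext^i_\E(X,Y)\to\T(X,Y[i])$ are bijective for all $i\geq1$.

\begin{lemma}\label{lem:efface}
Let $\E$ be closed under extensions and summands. Then $\E$ is homological if and only if every morphism $X\to Y[i]$ with $X,Y\in\E$ and $i\geq1$ is annihilated by a deflation $X'\to X$.
\end{lemma}

\begin{proof}
Let $K\to X'\to X\xrightarrow{\delta}K[1]$ be a triangle with $K,X',X\in\E$. A morphism $X\to Y[i]$ vanishes on $X'$ exactly when it equals $\eta[1]\delta$ for some $\eta:K\to Y[i-1]$. This proves necessity and, by induction on $i$, surjectivity in the converse. If $\eta[1]\delta=0$, then $\eta$ extends to $X'$, so the corresponding Yoneda product vanishes by induction. This proves injectivity.
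\end{proof}

\begin{definition}[\cite{I,J,HLN}]
A subcategory $\M$ of $\E$ is \emph{$n$-cluster tilting} if every object has a right $\M$-approximation which is a deflation and a left $\M$-approximation which is an inflation, and
\begin{align*}
\M&=\{X\in\E\mid \Ext^i_\E(X,\M)=0\text{ for }0<i<n\}\\
&=\{X\in\E\mid \Ext^i_\E(\M,X)=0\text{ for }0<i<n\}.
\end{align*}
\end{definition}

In this case, dimension shifting gives for every $Z_0\in\E$ conflations $Z_{i+1}\to P_i\to Z_i$ with $P_i\in\M$ and $Z_n=0$. The dual statement also holds.

\subsection{Silting subcategories}
An additive subcategory $\M$ of a triangulated category $\K$ is \emph{silting} if it is closed under summands, $\K(\M,\M[i])=0$ for $i>0$, and $\K=\thick\M$. Put $\K_{[a,b]}=\M[a]*\M[a+1]*\cdots*\M[b]$, which is $0$ if $b<a$. Let $\K_{\geq a}$ and $\K_{\leq b}$ be the unions of these over $b$ and over $a$, respectively. For $X\in\K$ put
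\[
H_iX=\K(-[i],X)|_\M,\qquad H^iX=\K(X,-[i])|_\M .
\]
A silting subcategory defines a bounded co-$t$-structure \cite[Proposition 2.8]{IY}, \cite{Bo}. Thus every object lies in some $\K_{[a,b]}$, we have $\K_{[a,b]}=\K_{\geq a}\cap\K_{\leq b}$, and
\[
\K_{\geq a}=\{X\mid H_iX=0\text{ for }i<a\},\quad
\K_{\leq b}=\{X\mid H^iX=0\text{ for }i>b\}.
\]

A \emph{tower} of $X\in\K_{[0,b]}$ is a family of triangles
\[
X_{i+1}\to P_i\to X_i\to X_{i+1}[1]\qquad(0\leq i\leq b)
\]
with $X_0=X$, $X_{b+1}=0$ and $P_i\in\M$. Then $X_i\in\K_{[0,b-i]}$. The complex $P_b\to\cdots\to P_0$ is called a \emph{weight complex} of $X$. Its last morphism is a presentation of $H_0X$, so $H_0X$ is finitely presented. If $b\geq1$, every right $\M$-approximation of $X$ is the beginning of a tower, because its cocone lies in $\K_{[0,b-1]}$.

\begin{lemma}\label{lem:H0}
If $X\in\K_{\geq0}$ and $H_iA=0$ for $i\neq0$, then the map $\K(X,A)\to\Hom(H_0X,H_0A)$ is bijective.
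\end{lemma}

\begin{proof}
Since $\K(\K_{\geq1},A)=0$, a tower of $X$ gives an exact sequence $0\to\K(X,A)\to\K(P_0,A)\to\K(P_1,A)$. Now apply Yoneda's lemma.
\end{proof}

\subsection{$n$-exact structures}
We do not assume that $\M$ has weak kernels. A \emph{Serre class} will mean a non-empty class of finitely presented functors in $\Mod$-$\M$ which is closed under extensions, and which contains $F'$ and $F/F'$ whenever it contains $F$ and $F'\subseteq F$ is finitely generated. Such a class is closed under images, cokernels and summands. It is also closed under kernels, since an epimorphism of finitely presented functors has a finitely generated kernel.

\begin{definition}\label{def:structure}
An object $A\in\K$ is \emph{$n$-exact} if $H_iA=0$ for $i\neq0$ and $H^iA=0$ for $i\neq n+1$. In particular $A\in\K_{[0,n+1]}$. An \emph{$n$-exact structure} is a subcategory $\X$ of $n$-exact objects such that
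\[
\eff\X=\{H_0A\mid A\in\X\}\quad\text{and}\quad\eff^{\op}\X=\{H^{n+1}A\mid A\in\X\},
\]
taken up to isomorphism, are Serre classes over $\M$ and $\M^{\op}$ respectively.
\end{definition}

The definition is self-dual: $\X[-n-1]$ is an $n$-exact structure for $\M^{\op}\subseteq\K^{\op}$. It follows Enomoto's description of exact structures by effaceable functors \cite{En}. The next lemma shows that it is implied by axioms of the usual Quillen type.

\begin{lemma}\label{lem:quillen}
Let $\mathcal S$ be a non-empty class of morphisms of $\M$ which is closed under composition. Suppose that, for each $f:Y\to Z$ in $\mathcal S$ and each $c:Z'\to Z$, the morphism $(f\ \ c):Y\oplus Z'\to Z$ lies in $\mathcal S$, and $f$ has a weak pullback $f':Y'\to Z'$ along $c$ which lies in $\mathcal S$. Then the functors $\Coker\M(-,f)$ with $f\in\mathcal S$ form a Serre class.
\end{lemma}

\begin{proof}
The morphism $\M(-,Z')\to\Coker\M(-,f)$ given by $c$ has image $\Coker\M(-,f')$ and cokernel $\Coker\M(-,(f\ \ c))$. This deals with subfunctors and quotients. It also shows that the kernel of any morphism from a representable functor to a member of the class is generated by an element of $\mathcal S$.

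Let $0\to F'\to F\to F''\to0$ be exact with $F'$ and $F''$ in the class, and choose an epimorphism $\M(-,Z)\to F$. Let $f:Y\to Z$ in $\mathcal S$ generate the kernel of $\M(-,Z)\to F''$. Let $g\in\mathcal S$ generate the kernel of the resulting epimorphism $\M(-,Y)\to F'$. Then $F\cong\Coker\M(-,fg)$.
\end{proof}

\begin{example}\label{ex:jasso}
A weakly idempotent complete category $\M$ is silting in $\K=K^b(\M)$. The $n$-exact objects are, up to isomorphism, the $n$-exact sequences of \cite{J}. If $\M$ is an $n$-exact category, its admissible epimorphisms satisfy the hypotheses of Lemma \ref{lem:quillen}, by \cite[Definition 4.2]{J} and the dual of \cite[Proposition 4.8]{J}. The same holds dually for admissible monomorphisms. So the admissible $n$-exact sequences define an $n$-exact structure.
\end{example}

\section{A representation in triangulated categories}

In this section $\M$ is silting in $\K$ and $\X$ is an $n$-exact structure. Put $\N=\thick\X$, and let $q:\K\to\D=\K/\N$ be the Verdier quotient.

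\begin{lemma}\label{lem:trunc}
If $H_iX\in\eff\X$ for all $i<a$, there is a triangle $X'\to X\to L\to X'[1]$ with $X'\in\K_{\geq a}$ and $L\in\X[a-1]*\cdots*\X[l]$ for some $l$. Moreover $H_iX'\cong H_iX$ for $i\geq a$.
\end{lemma}

\begin{proof}
Choose $l<a$ with $X\in\K_{\geq l}$. By Lemma \ref{lem:H0} there is a morphism $X\to A[l]$ with $A\in\X$ which is invertible on $H_l$. Its cocone lies in $\K_{\geq l+1}$ and has the same $H_i$ as $X$ for $i>l$. Repeat this step and use the octahedral axiom.
\end{proof}

\begin{lemma}\label{lem:N}
We have $\N=\bigcup_{l\leq m}\X[m]*\cdots*\X[l]$, and $H_iL\in\eff\X$ for all $L\in\N$ and all $i$. Furthermore $\N\cap\K_{[0,n+1]}=\X$.
\end{lemma}

\begin{proof}
Consider the objects $L$ for which all $H_iL$ lie in $\eff\X$ and almost all vanish. They form a thick subcategory containing $\X$. Lemma \ref{lem:trunc} with $a$ large shows that each such $L$ lies in some $\X[m]*\cdots*\X[l]$. This proves the first sentence.

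If moreover $L\in\K_{[0,n+1]}$, we can take $l=0$. Let $A[m]$ be the first factor of $L$. The other factors lie in $\K_{\leq m+n}$, so $H^{m+n+1}L\to H^{n+1}A$ is an epimorphism. Hence $A=0$ if $m>0$, and it follows that $L\in\X$.
\end{proof}

\begin{proposition}\label{prop:hom}
If $X\in\K_{\geq0}$ and $Y\in\K_{\leq n-1}$, then $q:\K(X,Y)\to\D(qX,qY)$ is bijective.
\end{proposition}

\begin{proof}
For $A\in\X$ we have $\K(X,A[j])=0$ when $j<0$, and $\K(A[j],Y)=0=\K(A[j],Y[1])$ when $j\geq0$. So by Lemma \ref{lem:N}, each $L\in\N$ receives a morphism $L'\to L$ with $L'\in\N$ such that every $X\to L$ factors through it and $\K(L',Y)=0=\K(L',Y[1])$.

A morphism $X\to Y$ annihilated by $q$ factors through some $L\in\N$. It therefore factors through $L'$, and is zero.

Now consider a fraction $q(s)^{-1}q(g)$, where $g:X\to Y'$ and $Y\xrightarrow{s}Y'\to L\to Y[1]$ is a triangle with $L\in\N$. The composite $X\to Y'\to L$ lifts to some $u:X\to L'$, and $L'\to L$ lifts to some $v:L'\to Y'$. Then $g-vu=sf$ for some $f:X\to Y$, and the fraction equals $q(f)$.
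\end{proof}

We now define the ambient category. Put
\begin{align*}
\K^+&=\{X\in\K\mid H_iX\in\eff\X\text{ for all }i<0\},\\
\K^-&=\{X\in\K\mid H^iX\in\eff^{\op}\X\text{ for all }i>0\},
\end{align*}
and
\[
\B=q(\K^+\cap\K^-)\subseteq\D,\qquad \F=\K_{[0,n-1]}\cap\K^-.
\]
Duality exchanges $\K^+$ and $\K^-$. Note that $\K_{\geq0}\subseteq\K^+$, $\K_{\leq0}\subseteq\K^-$ and $\K^-[-1]\subseteq\K^-$.

\begin{proposition}\label{prop:B}
\begin{itemize}
\item[(i)] $\K^+$ and $\K^-$ contain $\N$ and are closed under extensions and summands. Whether $X$ belongs to either of them depends only on the isomorphism class of $qX$.
\item[(ii)] $\B$ is closed under extensions and summands in $\D$.
\item[(iii)] The functor $q:\F\to\B$ is an equivalence. Dually, every object of $\B$ is isomorphic to $qY$ for some $Y\in\K_{[1-n,0]}$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) By duality it suffices to treat $\K^+$. It is closed under summands, and contains $\N$ by Lemma \ref{lem:N}. Let $X\to Y\to Z\to X[1]$ be a triangle with $X,Z\in\K^+$. For $i<0$ consider the exact sequence
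\[
H_{i+1}Z\to H_iX\to H_iY\to H_iZ\to H_{i-1}X.
\]
The first term is finitely generated; for $i=-1$ this follows from Lemma \ref{lem:trunc} with $a=0$. The second, fourth and fifth terms lie in the Serre class $\eff\X$. Hence so does $H_iY$. The last assertion follows because an isomorphism in $\D$ is a fraction of morphisms with cones in $\N$.

(ii) This follows from (i), since each triangle of $\D$ is isomorphic to the image of a triangle of $\K$.

(iii) The functor is fully faithful by Proposition \ref{prop:hom}. Let $X\in\K^+\cap\K^-$. By (i) and Lemma \ref{lem:trunc}, we may assume that $X\in\K_{\geq0}$ without changing $qX$. Since $H^iX\in\eff^{\op}\X$ for $i\geq n$, the dual of Lemma \ref{lem:trunc} gives a triangle $L\to X\to X'\to L[1]$ with $X'\in\K_{\leq n-1}$. Here $L$ is an iterated extension of objects of $\X[j]$ with $j+n+1\geq n$. Thus $L[1]\in\K_{\geq0}$, and so $X'\in\K_{\geq0}$. Therefore $X'\in\F$ and $qX\cong qX'$.
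\end{proof}

\section{The main theorem}

We keep the notation of Section 3. By Proposition \ref{prop:hom} we may identify $\M$ with its essential image in $\B$. A complex $P_{n+1}\to\cdots\to P_0$ is \emph{spliced from conflations} if there are conflations $Z_{i+1}\to P_i\to Z_i$ for $1\leq i\leq n$, with $Z_{n+1}=P_{n+1}$ and $Z_1=P_0$, whose morphisms compose to the differentials.

\begin{theorem}\label{thm:main}
Let $\M$ be a silting subcategory of $\K$ and let $\X$ be an $n$-exact structure.
\begin{itemize}
\item[(i)] A complex $P_{n+1}\to\cdots\to P_0$ in $\M$ is a weight complex of an object of $\X$ if and only if it is spliced from conflations of $\B$.
\item[(ii)] $\B$ is homological in $\D$.
\item[(iii)] $\M$ is an $n$-cluster tilting subcategory of $\B$, and $\K(P,P'[i])\cong\D(P,P'[i])$ for all $P,P'\in\M$ and $i<n$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Take a tower of $X_0\in\X$. All its objects $X_i$ lie in $\K_{\geq0}$. They lie in $\K^-$ by induction, since $X_{i+1}\in X_i[-1]*\M$. Also $X_1\to P_0$ is invertible in $\D$. So the tower gives the required conflations.

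Conversely, suppose that the conflations are given, and put $X_{n+1}=P_{n+1}$. Assume that $X_{i+1}\in\K_{[0,n-i]}$ and an isomorphism $qX_{i+1}\cong Z_{i+1}$ have been constructed. By Proposition \ref{prop:hom}, the morphism $Z_{i+1}\to P_i$ lifts to $\K$; for $i=0$ this morphism is the identity of $P_0$. The cone $X_i$ of the lift lies in $\K_{[0,n+1-i]}$. For $i\geq1$ we have $qX_i\cong Z_i$, compatibly with the morphisms from $P_i$. Finally $X_0\in\N\cap\K_{[0,n+1]}=\X$.

(iii) We first prove this part with $\D(-,-[i])$ in place of $\Ext^i_\B$. The isomorphisms are given by Proposition \ref{prop:hom}. They show that $\D(\M,\M[i])=0$ for $0<i<n$.

Let $X\in\F$, and choose a triangle $X_1\to P\to X\xrightarrow{\delta}X_1[1]$ with $P\in\M$ and $X_1\in\K_{[0,n-2]}$. Then $X_1\in\K^-$, so $P\to qX$ is a deflation in $\B$. It is a right $\M$-approximation, because $\D(\M,qX_1[1])=\K(\M,X_1[1])=0$. If $\D(qX,\M[i])=0$ for $0<i<n$, then $q(\delta)=0$. Hence $\delta=0$ by Proposition \ref{prop:hom}, so $X$ is a summand of $P$ and lies in $\M$. The remaining conditions follow by duality.

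(ii) We verify the criterion of Lemma \ref{lem:efface}. Every object of $\B$ admits a deflation from an object of $\M$. It therefore suffices to consider a morphism $P\to qY[i]$ with $P\in\M$, $Y\in\F$ and $i\geq1$. Write it as $q(s)^{-1}q(g)$, where $g:P\to Y'$, and $s:Y[i]\to Y'$ has cone $L\in\N$.

Since $H_0(Y[i])=0$, we have $H_0Y'\subseteq H_0L\in\eff\X$. So the image of $H_0(g)$ is isomorphic to $H_0A$ for some $A\in\X$. The resulting morphism $P\to A$ is a right $\M$-approximation. Hence $A$ has a weight complex ending in some $d:P_1\to P$ with $gd=0$. By (i), $d$ is a deflation in $\B$. This proves (ii), and with it (iii).
\end{proof}

The next theorem shows that Definition \ref{def:structure} is also necessary, and that the ambient category is determined.

\begin{theorem}\label{thm:converse}
Let $\M$ be silting in $\K$, and let $G:\K\to\T$ be a triangle functor which is bijective on $\K(P,P'[i])$ for all $P,P'\in\M$ and $i\leq0$. Suppose that $G\M$ is $n$-cluster tilting in a homological subcategory $\E$ of $\T$. Then $\X=\Ker G\cap\K_{[0,n+1]}$ is an $n$-exact structure, $\Ker G=\thick\X$, and $G$ induces an equivalence $\B\to\E$ which preserves and reflects conflations.
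\end{theorem}

\begin{proof}
We identify $\M$ with $G\M$, and begin with three observations.
\begin{itemize}
\item[(a)] Let $X\in\K_{\geq0}$. Then $G$ is bijective on $\K(X,Y)$ for $Y\in\K_{\leq n-1}$, and injective for $Y\in\K_{\leq n}$. This holds by assumption for shifts of objects of $\M$, and follows in general from the five lemma.
\item[(b)] Every object of $\E$ is isomorphic to $GX$ for some $X\in\K_{[0,n-1]}$, and dually to $GY$ for some $Y\in\K_{[1-n,0]}$. To see this, use (a) to lift a resolution by conflations, as in the proof of Theorem \ref{thm:main}(i).
\item[(c)] If $P\in\M$ and $Y\in\K_{\geq1}$, then each morphism $P\to GY$ is annihilated by a deflation $P'\to P$ of $\E$ with $P'\in\M$. For $Y\in\M[i]$ this follows from Lemma \ref{lem:efface}. The property passes to extensions because deflations compose.
\end{itemize}

By the injectivity in (a), the objects of $\X$ are $n$-exact. Let $\mathcal S$ be the class of morphisms of $\M$ which are deflations in $\E$. It satisfies the hypotheses of Lemma \ref{lem:quillen}: use \eqref{eq:obscure}, and obtain weak pullbacks from right $\M$-approximations of homotopy pullbacks.

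Resolving its cocone makes any $f\in\mathcal S$ the last morphism of a complex spliced from conflations. As in Theorem \ref{thm:main}(i), this is a weight complex of some $A\in\X$, and $H_0A=\Coker\M(-,f)$. Conversely, a tower of any $C\in\Ker G\cap\K_{\geq0}$ gives a triangle $GX_2\to P_1\xrightarrow{f}P_0\to GX_2[1]$. By (c) a deflation factors through $f$, so $f\in\mathcal S$. Thus $\eff\X$ is the Serre class defined by $\mathcal S$, and it contains $H_0C$. Together with the dual argument, this shows that $\X$ is an $n$-exact structure.

Let $C\in\Ker G\cap\K_{[l,m]}$. If $m-l\leq n+1$, then $C\in\X[l]$. Otherwise, since $H_lC\in\eff\X$, there is a morphism $C\to A[l]$ with $A\in\X$ whose cocone lies in $\Ker G\cap\K_{[l+1,m]}$. By induction $\Ker G=\thick\X$.

We claim that an object $X\in\K_{\geq0}$ satisfies $GX\in\E$ if and only if $qX\in\B$. If $GX\in\E$, then (a) and (b) give a morphism $X\to Y$ with $Y\in\K_{\leq0}$ and with cone in $\Ker G$. So $qX\cong qY$ lies in $\B$.

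Conversely, let $X\in\K_{[0,m]}\cap\K^-$, and let $X_1\to P\to X$ begin a tower. By induction on $m$ we have $GX_1\in\E$. Choose an inflation $GX_1\to Q$ with $Q\in\M$. By Proposition \ref{prop:B}(iii), $GX[-1]$ is isomorphic to the image of an object of $\K_{\leq-1}$. By the dual of (c), the composite $GX[-1]\to GX_1\to Q$ is annihilated by an inflation $Q\to Q'$. So the inflation $GX_1\to Q'$ factors through $GX_1\to P$. The latter is then an inflation by the dual of \eqref{eq:obscure}, which means that $GX\in\E$. This proves the claim.

By the claim, (a) and (b), the functor $G:\F\to\E$ is an equivalence. The induced equivalence $\B\to\E$ preserves conflations. An inflation of $\E$ lifts to a morphism of $\F$, and the claim applied to its cone shows that this is an inflation of $\B$. So conflations are also reflected.
\end{proof}

If $\T$ has a dg or stable $\infty$-categorical enhancement, a functor $G$ as in the theorem always exists. One takes for $\K$ the finite cell modules over the connective cover of $\M$.

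\begin{remark}\label{rem:special}
The earlier realisations appear as follows.

(1) In Example \ref{ex:jasso} we have $\K(\K_{\geq0},\K_{\leq-1})=0$. Hence $\D(\B,\B[-1])=0$ by Propositions \ref{prop:hom} and \ref{prop:B}. So conflations are kernel-cokernel pairs and $\B$ is an exact category, as in \cite[Theorem A]{Kv2}.

(2) If $\M$ is moreover $n$-abelian and $\X$ consists of all $n$-exact objects, then $\K\simeq D^b(\modd\text{-}\M)$ and $\eff\X=\modd_0\text{-}\M$. Thus $\D\simeq D^b(\modd\text{-}\M/\modd_0\text{-}\M)$ by \cite[Theorem 3.2]{Mi}. Proposition \ref{prop:B} shows that $\B=q\K_{\geq0}\cap q\K_{\leq0}$, so $\B$ lies in the standard heart. The resolutions and coresolutions of \cite[Remark 4.2]{EN} give the reverse inclusion. Hence $\B\simeq\modd\text{-}\M/\modd_0\text{-}\M$.

(3) If $\eff\X$ and $\eff^{\op}\X$ contain all finitely presented functors, then induction with Lemma \ref{lem:trunc} gives $\K^+=\K=\K^-$. So $\B=\D$ is triangulated. For twisted complexes this is the situation of \cite{To}.
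\end{remark}

\section{An obstruction for angulated categories}

Let $\A$ be a Frobenius abelian category. We identify a short exact sequence in $\A$ with its monomorphism. The short exact sequences form a Frobenius exact category, whose projective-injective objects are the sequences with projective terms \cite{C}. Let $\C(\A)$ be its stable category.

The \emph{rotation} $R$ is the autoequivalence of $\C(\A)$ given by
\[
R(A\to B\to C)=(B\to C\oplus I\to C'),
\]
where $B\to I$ is a monomorphism into an injective object. It acts on morphisms by extension to $I$. The dual construction
\[
R^{-1}(A\to B\to C)=(A'\to A\oplus Q\to B),
\]
where $Q\to B$ is an epimorphism from a projective object, is a quasi-inverse. Indeed, either composite only adds summands with projective terms.

\begin{theorem}\label{thm:root}
Let $n\geq2$, let $\M$ be the category of projective objects of $\A$, and let $\Sigma$ be an autoequivalence of $\A$. Suppose that $\M$ is an $n$-cluster tilting subcategory of a triangulated category $\T$, with $\M[n]=\M$ and $[n]\cong\Sigma$ on $\M$. Then $\C(\A)$ has an autoequivalence $g$ such that
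\[
gR\cong Rg\qquad\text{and}\qquad\Sigma^{-1}\cong R^{3(n-2)}g^n.
\]
\end{theorem}

No enhancement of $\T$ is assumed. We keep these hypotheses for the rest of the section and write $\C=\C(\A)$.

Identify $\A$ with $\modd$-$\M$. For $X\in\T$ put $H_iX=\T(-[i],X)|_\M\in\A$. Then $H_{i+n}\cong\Sigma^{-1}H_i$, and $\T(\M,\M[i])=0$ unless $n$ divides $i$. We write $\T_{ab}$ and $\T_{abc}$ for the subcategories of objects whose $H_i$ vanish unless $i$ is congruent modulo $n$ to one of the subscripts.

The cone of a right $\M[m]$-approximation of $X$ has $H_m=0$. The morphism from $X$ to this cone is a monomorphism on $H_{m+1}$, and an isomorphism on $H_i$ for $i\not\equiv m,m+1$. Let $a<b<a+n$. Performing this step for $m=a,\dots,b-1$ in turn gives a morphism
\begin{equation}\label{eq:raise}
X\to X^{a\to b}
\end{equation}
with cocone in $\M[a]*\cdots*\M[b-1]$. It is a monomorphism on $H_b$ and an isomorphism on $H_i$ for $b<i<a+n$. Its target has $H_i=0$ for $a\leq i<b$.

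If $X\in\T_{ab}$ or $b=a+n-1$, then $X^{a\to b}\in\M[b]$, since $\M$ is $n$-cluster tilting. So $\T_{ab}\subseteq\M[a]*\cdots*\M[b]$, and $\M$ generates $\T$. For $P\in\M$ and $X\in\T$, the functor $H_i$ induces isomorphisms
\begin{equation}\label{eq:rep}
\T(P[i],X)\cong\A(P,H_iX),\qquad \T(X,P[i])\cong\A(H_iX,P).
\end{equation}
The first is Yoneda's lemma. In the second, both sides are cohomological in $X$ because $P$ is injective, and they agree on all shifts of $\M$.

\begin{lemma}\label{lem:two}
Let $a<b<a+n$. The functor $H_a:\T_{ab}\to\A$ is full and dense. Every morphism which it annihilates factors through an object of $\M[b]$.
\end{lemma}

\begin{proof}
Let $P_1\to P_0$ be a projective presentation of $D\in\A$. The cone $X$ of $P_1[a]\to P_0[a]$ lies in $\T_{a,a+1}$ and has $H_aX\cong D$. If $b>a+1$, replace $X$ by $X^{a+1\to b}$. This proves density.

Let $X,Y\in\T_{ab}$. Choose a triangle $X'\to P[a]\to X\to X'[1]$ with $P\in\M$ and $X'\in\M[a]*\cdots*\M[b-1]$. Then $P\to H_aX$ is an epimorphism. Recall that $\T(\M[i],Y)=0$ for $a<i<b$.

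A morphism $H_aX\to H_aY$ gives a morphism $P[a]\to Y$. Its restriction to $X'$ vanishes on $H_a$, and hence is zero. So it extends to $X$, which proves fullness. Finally, if $f:X\to Y$ vanishes on $H_a$, it factors through $X'[1]$. It then factors through the last factor of $X'[1]$, which lies in $\M[b]$.
\end{proof}

Let $\U_{ab}$ be the category of morphisms $u$ of $\T_{ab}$ for which all $H_i(u)$ are monomorphisms. Its morphisms are the commutative squares. We have functors $H_a,H_b:\U_{ab}\to\C$.

\begin{lemma}\label{lem:g}
The functors $H_a,H_b:\U_{ab}\to\C$ are full and dense, and they annihilate the same morphisms.
\end{lemma}

\begin{proof}
Since $\U_{ab}=\U_{b,a+n}$, it suffices to show that $H_a$ is full and dense, and that $H_a(\phi)=0$ implies $H_b(\phi)=0$. By \eqref{eq:rep}, if $u:X\to Y$ lies in $\U_{ab}$ and $Q\in\M$, then every morphism $X\to Q[b]$ extends along $u$.

By Lemma \ref{lem:two}, any monomorphism of $\A$ is isomorphic to $H_a(u)$ for some $u:X\to Y$ in $\T_{ab}$. Adding a component $X\to Q[b]$ which is a monomorphism on $H_b$ gives an object of $\U_{ab}$. This proves density.

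Let $u:X\to Y$ and $u':X'\to Y'$ lie in $\U_{ab}$. Lift the components of a morphism $H_a(u)\to H_a(u')$ to $f:X\to X'$ and $f':Y\to Y'$. By Lemma \ref{lem:two}, $u'f-f'u$ factors through some $Q[b]$. Hence it equals $hu$ for some $h$ which factors through $Q[b]$. Then $(f,f'+h)$ is the required lift.

Now suppose that $\phi=(f,f'):u\to u'$ is such that $H_a(\phi)$ factors through a split monomorphism $j$ of $\M$. By \eqref{eq:rep} this factorisation lifts to $u\to j[a]\to u'$. The composite vanishes on $H_b$. Subtracting it, we may assume that $H_a(f)=0=H_a(f')$.

Then $f$ factors through some $Q[b]$. Extending along $u$, we obtain a composite $u\to1_{Q[b]}\to u'$ with first component $f$. Subtracting it changes neither $H_a(f')$ nor the class of $H_b(\phi)$ in $\C$. So we may also assume that $f=0$.

Now $f'$ factors through a morphism $f'':Z\to Y'$, where $Z$ is the cone of $u$. Since $H_iZ=\Coker H_i(u)$, we have $Z\in\T_{ab}$ and $H_a(f'')=0$. By Lemma \ref{lem:two}, $\phi$ factors through an object $0\to Q'[b]$ of $\U_{ab}$. Hence $H_b(\phi)=0$ in $\C$.
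\end{proof}

Two functors are isomorphic if they become so after precomposition with a full and dense functor. By Lemma \ref{lem:g} there is therefore an autoequivalence $g_{b-a}$ of $\C$, unique up to isomorphism, with
\[
g_{b-a}H_a\cong H_b\quad\text{on }\U_{ab}.
\]
It depends only on $b-a$, because $[1]$ identifies $\U_{ab}$ with $\U_{a+1,b+1}$.

\begin{proposition}\label{prop:relations}
\begin{itemize}
\item[(i)] $g_{n-j}g_j\cong\Sigma^{-1}$ for $0<j<n$.
\item[(ii)] $g_jR\cong Rg_j$ for $0<j<n$.
\item[(iii)] $R^3g_lg_jg_i\cong\Sigma^{-1}$ whenever $i,j,l\geq1$ and $i+j+l=n$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) On $\U_{0j}=\U_{jn}$ we have $g_{n-j}g_jH_0\cong H_n\cong\Sigma^{-1}H_0$.

(ii) Let $u:X\to Y$ lie in $\U_{0j}$, with cone $Z$. Choose $Y\to Q\oplus Q'[j]$ with $Q,Q'\in\M$ which is a monomorphism on all $H_i$. Then $\tilde u:Y\to Z\oplus Q\oplus Q'[j]$ lies in $\U_{0j}$, and $H_i(\tilde u)=RH_i(u)$ for $i=0,j$. By \eqref{eq:rep}, every $\phi:u\to u'$ induces a morphism $\tilde\phi:\tilde u\to\tilde u'$ with $H_i(\tilde\phi)=RH_i(\phi)$. Hence the isomorphisms
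\[
g_jRH_0(u)=g_jH_0(\tilde u)\cong H_j(\tilde u)=RH_j(u)\cong Rg_jH_0(u)
\]
are natural in $u$.

(iii) Choose $a<b<c<a+n$ with $c-b=i$, $a+n-c=j$ and $b-a=l$. Let $\mathcal V$ be the category of diagrams consisting of an object $X\in\T_{abc}$ and morphisms
\[
v_a:X\to X^a\in\T_{ab},\quad v_b:X\to X^b\in\T_{bc},\quad v_c:X\to X^c\in\T_{c,a+n}.
\]
We require $H_a(v_a)$, $H_b(v_b)$ and $H_c(v_c)$ to be monomorphisms, and $H_b(v_a)$, $H_c(v_b)$ and $H_{a+n}(v_c)$ to be isomorphisms. Put $v_{m+n}=v_m$. We obtain functors $\Gamma_m=H_m(v_m):\mathcal V\to\C$ with $\Gamma_{m+n}\cong\Sigma^{-1}\Gamma_m$.

Given such a diagram, choose a right $\M[b]$-approximation $Q[b]\to X^b$ and a triangle
\[
Z\to X\oplus Q[b]\to X^b\to Z[1].
\]
The second morphism is an epimorphism on every $H_m$. So $Z\in\T_{ab}$ and $H_aZ\cong H_aX$, and applying $H_b$ to the triangle gives $R^{-1}\Gamma_b$. Hence the composite
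\[
w:Z\to X\oplus Q[b]\xrightarrow{v_a\oplus1}X^a\oplus Q[b]
\]
lies in $\U_{ab}$, with $H_a(w)\cong\Gamma_a$ and $H_b(w)\cong R^{-1}\Gamma_b$. A morphism of $\mathcal V$ lifts to the approximations and then to the triangles. It thus gives a morphism between the objects $w$, compatible with these identifications. Therefore $\Gamma_b\cong Rg_l\Gamma_a$ as functors. Applying this result to the three cyclic shifts of $(a,b,c)$, we get
\[
\Sigma^{-1}\Gamma_b\cong\Gamma_{b+n}\cong(Rg_l)(Rg_j)(Rg_i)\Gamma_b .
\]

By (ii), it remains to find a subcategory of $\mathcal V$ on which $\Gamma_b$ is full and dense. Let $A\to B\to C$ be a short exact sequence in $\A$. By Lemma \ref{lem:two} there is $U_b\in\T_{bc}$ with $H_bU_b\cong B$. For $m=b,b-1,\dots,a+1$, let $U_{m-1}$ be the cocone of a morphism $U_m\to I_m[m]$ with $I_m\in\M$, chosen by \eqref{eq:rep} as follows. For $m=b$ it corresponds to a composite $B\to C\hookrightarrow I_b$. For $m<b$ it corresponds to a monomorphism $H_mU_m\to I_m$.

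Step $m$ changes homology only in degrees congruent to $m$ or $m-1$. So $X=U_a$ lies in $\T_{abc}$, and the morphism $v_b:X\to U_b$ induces $A\to B$ on $H_b$ and an isomorphism on $H_c$. Let $v_a$ and $v_c$ be the morphisms $X\to X^{c-n\to a}$ and $X\to X^{b\to c}$ of \eqref{eq:raise}. This is an object of $\mathcal V$ whose image under $\Gamma_b$ is the given sequence.

A morphism of short exact sequences lifts to $U_b\to U_b'$ by Lemma \ref{lem:two}. By injectivity of the $I_m'$ and \eqref{eq:rep}, it lifts successively to $U_m\to U'_m$, and so to $X\to X'$. This last morphism extends along $v_a$, because the cocone of $v_a$ lies in $\M[c-n]*\cdots*\M[a-1]$ and has no non-zero morphisms to $\T_{ab}$. It extends along $v_c$ for the same reason. So $\Gamma_b$ is full and dense on the objects just constructed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:root}]
For $1\leq j\leq n-2$, Proposition \ref{prop:relations} gives
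\[
g_{n-j-1}g_{j+1}\cong\Sigma^{-1}\cong g_{n-j-1}R^3g_jg_1.
\]
Hence $g_{j+1}\cong R^3g_jg_1$, and so $g_{n-1}\cong R^{3(n-2)}g_1^{n-1}$. Since $\Sigma^{-1}\cong g_{n-1}g_1$, we can take $g=g_1$.
\end{proof}

\section{Angulated categories without a realisation}

Put $N=n+2$. Recall from \cite{GKO} that an $N$-angulation of $(\M,\Sigma)$ is a class of sequences $X_1\xrightarrow{d_1}\cdots\to X_N\xrightarrow{d_N}\Sigma X_1$, called angles, with the following properties.
\begin{itemize}
\item[(F1)] The class is closed under isomorphisms, sums and summands. It contains the sequences $P\xrightarrow{1}P\to0\to\cdots\to0\to\Sigma P$, and every morphism occurs as $d_1$ in an angle.
\item[(F2)] A sequence is an angle if and only if its rotation, with morphisms $d_2,\dots,d_N,(-1)^N\Sigma d_1$, is an angle.
\item[(F3)] Every commutative square between the first morphisms of two angles extends to a morphism of angles.
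\item[(F4)] This extension can be chosen so that its mapping cone is an angle.
\end{itemize}

\subsection{A construction of angulations}
We use Heller's description of triangulations \cite{He}. The following proposition is a variant of constructions of Amiot \cite{Am1} and Lin \cite{Lin}. It differs from them in not requiring functorial resolutions.

Let $\A$ be a Frobenius abelian category with an automorphism $\Sigma$. Suppose given classes $\theta_D\in\Ext^N_\A(\Sigma D,D)$ with $f\theta_D=\theta_{D'}\Sigma f$ for all $f:D\to D'$. A \emph{model} of $D$ is an exact sequence $0\to D\to P_1\to\cdots\to P_N\to\Sigma D\to0$ which represents $\theta_D$ and has all $P_i$ projective. A short exact sequence $\xi$ is \emph{good} if there is a short exact sequence of models which begins with $\xi$ and ends with $\Sigma\xi$.

\begin{proposition}\label{prop:angles}
Suppose that every element of $\Ext^1_\A$ is, up to stable isomorphisms of its end terms, the class of a good sequence. Then the category $\M$ of projective objects of $\A$ has an $N$-angulation with suspension $\Sigma$.
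\end{proposition}

\begin{proof}
Regard a sequence $X$ as a complex with $X_{i+N}=\Sigma X_i$ and $d_{i+N}=\Sigma d_i$. If it is acyclic, put $D_X=\Ker d_1$, and let $e(X)$ be the class of
\[
0\to D_X\to X_1\to\cdots\to X_N\to\Sigma D_X\to0.
\]
Call $X$ an angle if it is acyclic and $e(X)=\theta_{D_X}$. We make three observations.
\begin{itemize}
\item[(a)] A morphism $X\to Y$ of acyclic sequences induces $f:D_X\to D_Y$ with $fe(X)=e(Y)\Sigma f$. So if $f$ is a stable isomorphism, then $X$ is an angle if and only if $Y$ is.
\item[(b)] If $X$ and $Y$ are angles, every $f:D_X\to D_Y$ is induced by a morphism $X\to Y$. Indeed, $f$ extends to $X_1,\dots,X_{N-1}$ by injectivity. After dimension shifting to $\Ext^1$, the equality $fe(X)=e(Y)\Sigma f$ gives an extension to $X_N$ compatible with $\Sigma f$.
\item[(c)] We have $\epsilon\theta_{D''}=(-1)^N\theta_{D'}\Sigma\epsilon$ for all $\epsilon\in\Ext^1(D'',D')$. For a good sequence this is the anticommutativity of the connecting classes of a $3\times3$ diagram, applied $N$ times. The general case follows by naturality.
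\end{itemize}

(F1) Only the last statement needs proof. Given $d_1:X_1\to X_2$ with kernel $D$, choose an exact sequence $0\to D\to X_1\xrightarrow{d_1}\cdots\to X_{N-1}\to C\to0$ with $X_i\in\M$. Under $\Ext^N(\Sigma D,D)\cong\Ext^1(\Sigma D,C)$, the class $\theta_D$ gives an extension $C\to X_N\to\Sigma D$. By hypothesis $D$ is stably isomorphic to an object with a model, so $\theta_D:\Sigma D\to\Omega^{-N}D$ is a stable isomorphism. Hence $X_N$ is projective, and we obtain an angle.

(F2) Let $X$ be acyclic with rotation $X^r$. Let $\epsilon_X$ be the class of $D_X\to X_1\to D_{X^r}$, and let $\eta$ be the class of $D_{X^r}\to X_2\to\cdots\to X_N\to\Sigma D_X$. Then $e(X)=\epsilon_X\eta$ and $e(X^r)=(-1)^N\eta\,\Sigma\epsilon_X$. By (c),
\[
\epsilon_X\bigl(e(X^r)-\theta_{D_{X^r}}\bigr)=(-1)^N\bigl(e(X)-\theta_{D_X}\bigr)\Sigma\epsilon_X .
\]
Since $X_1$ is projective and injective, multiplication by $\epsilon_X$ and by $\Sigma\epsilon_X$ is bijective in positive degrees. This proves (F2).

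(F3) and (F4) Write $X^\sharp$ for the sequence with terms $X_{i+1}$ and differentials $-d_{i+1}$. It is isomorphic to $X^r$. If $\phi:X\to Y$ is a morphism of acyclic sequences inducing $f:D_X\to D_Y$, its cone $C_\phi$ fits into a degreewise split exact sequence $Y\to C_\phi\to X^\sharp$. The induced sequence $D_Y\to D_{C_\phi}\to D_{X^\sharp}$ has class $-f\epsilon_X$.

Now let $(f_1,f_2)$ be a commutative square between angles $X$ and $Y$, inducing $f:D_X\to D_Y$. Apply the hypothesis to $-f\epsilon_X$. We obtain a degreewise split exact sequence of angles, which we can write as $Y'\to C_{\phi'}\to X'^\sharp$ for a morphism $\phi':X'\to Y'$. We also obtain stable isomorphisms $D_{X^\sharp}\to D_{X'^\sharp}$ and $D_{Y'}\to D_Y$ which carry the class of this sequence to $-f\epsilon_X$. By (b), they lift to $\psi:X\to X'$ and $\psi':Y'\to Y$.

The morphism $\phi=\psi'\phi'\psi$ induces some $\tilde f:D_X\to D_Y$ with $\tilde f\epsilon_X=f\epsilon_X$. Thus $\tilde f=f$ in the stable category. The canonical morphisms $C_{\phi'}\leftarrow C_{\phi'\psi}\to C_\phi$ induce stable isomorphisms on the objects $D$, by the five lemma in the stable category. So $C_\phi$ is an angle by (a).

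Since $f-\tilde f$ is stably zero, it is the restriction of $dh_1$ for some $h_1:X_1\to Y_0$. By injectivity there are $h_2:X_2\to Y_1$ and $h_3:X_3\to Y_2$ with $f_i-\phi_i=dh_i+h_{i+1}d$ for $i=1,2$. Put $h_i=0$ for $3<i\leq N$, and $h_{i+N}=\Sigma h_i$. Then $\phi+dh+hd$ extends $(f_1,f_2)$, and its cone is isomorphic to $C_\phi$.
\end{proof}

\subsection{The examples}
We twist the suspension by an automorphism which is trivial on the stable module category. D\'iaz Cabrera and Muro \cite{DM} use such a twist to make the octahedral axiom fail; see also \cite{CLLZ}. Our twist will preserve (F4).

Let $n\geq2$, let $p$ be a prime dividing $n$, and let $k$ be a separable closure of $\mathbb F_p(s)$. Put $\Lambda=k[x]/(x^3)$ and $V_i=\Lambda/(x^i)$. By Hensel's lemma, the homomorphism $\mathbb F_p(s)\to\Lambda$ with $s\mapsto s+x$ extends to a homomorphism $k\to\Lambda$ which is the identity modulo $x$. We obtain a ring automorphism $\sigma$ of $\Lambda$ with
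\[
\sigma(s)=s+x,\qquad\sigma(x)=x,\qquad\sigma(\lambda)\equiv\lambda\pmod x .
\]
Let $\sigma^*$ be restriction of scalars along $\sigma$.

We use the classification of submodules of finite-dimensional $\Lambda$-modules \cite{RS}. Every short exact sequence in $\modd\Lambda$ is a direct sum of copies of ten indecomposable ones. These are the nine inclusions $V_i\subseteq V_j$ with $0\leq i\leq j\leq3$ and $j\geq1$, and the monomorphism $(1,x):V_2\to V_1\oplus V_3$. Let $\zeta$ denote $V_1\subseteq V_2$. Then the tenth sequence is $R\zeta$.

\begin{lemma}\label{lem:sigma}
There is a natural isomorphism $\tau:\mathrm{Id}\to\sigma^*$ on $\underline{\modd}\,\Lambda$ such that every short exact sequence $\xi$ admits an isomorphism $\xi\to\sigma^*\xi$ whose three components represent $\tau$.
\end{lemma}

\begin{proof}
The automorphism $\sigma$ induces isomorphisms $\tau_i:V_i\to\sigma^*V_i$. For $f:V_i\to V_j$, the morphism $\tau_j^{-1}\sigma^*(f)\tau_i-f$ lies in $x\Hom(V_i,V_j)$. Multiplication by $x$ is stably zero on each $V_i$. So the $\tau_i$ define a natural isomorphism on the stable category. Each of the ten sequences is given by matrices over $\mathbb F_p[x]$ between sums of the $V_i$, and such matrices commute with the $\tau_i$.
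\end{proof}

Write $\Lambda\otimes_k\Lambda=k[x,y]/(x^3,y^3)$. Multiplying alternately by $x-y$ and $x^2+xy+y^2$ gives an exact sequence of bimodules
\begin{equation}\label{eq:bimod}
0\to\Lambda\to Q_1\xrightarrow{x-y}Q_2\to\cdots\to Q_N\to W\to0,\qquad Q_i=\Lambda\otimes_k\Lambda,
\end{equation}
which splits on either side. If $n$ is even, then $W=\Lambda$.

The functor $\Psi=-\otimes_\Lambda W$ is exact and preserves projectives. Tensoring with \eqref{eq:bimod} shows that $\Psi$ induces the $N$-th cosyzygy functor on $\underline{\modd}\,\Lambda$ and on $\C(\modd\Lambda)$. In particular, it induces $\Lambda$-linear autoequivalences of both. Put $\Phi=\Psi\sigma^*$.

We make $\Phi$ invertible by Heller's stabilisation \cite{He}; compare its use by Chen and Wang \cite{CW}. Let $\A$ have objects $(D,m)$, where $D\in\modd\Lambda$ and $m\in\mathbb Z$, and put
\[
\A((D,m),(D',m'))=\varinjlim_j\Hom_\Lambda(\Phi^{m+j}D,\Phi^{m'+j}D').
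\]
Define $\Sigma(D,m)=(D,m+1)$ and $\iota D=(D,0)$. Then $\Sigma$ is an automorphism and $\Sigma\iota\cong\iota\Phi$.

The category $\A$ is the direct limit of copies of $\modd\Lambda$ along the exact functor $\Phi$. So it is abelian, and each of its short exact sequences comes from a finite stage. Since $\Phi$ preserves projective-injective modules, $\A$ is Frobenius. Its projectives are the summands of the objects $(P,m)$ with $P$ projective. The categories $\underline\A$ and $\C(\A)$ are the corresponding direct limits, whose transition functors are equivalences. Therefore $\iota$ induces equivalences
\begin{equation}\label{eq:equiv}
\underline{\modd}\,\Lambda\simeq\underline\A,\qquad\C(\modd\Lambda)\simeq\C(\A).
\end{equation}
They take $\Phi$ to $\Sigma$, and the second commutes with $R$. If $n$ is even, then $\iota$ is itself an equivalence and $\Sigma$ corresponds to $\sigma^*$.

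\begin{theorem}\label{thm:counter}
The category $\M$ of projective objects of $\A$ is idempotent complete and has an $(n+2)$-angulation with suspension $\Sigma$. There is no fully faithful additive functor $J$ from $\M$ to a triangulated category such that $J\M$ is $n$-cluster tilting and $J\Sigma\cong[n]J$.
\end{theorem}

\begin{proof}
Idempotent completeness is clear. For $D\in\modd\Lambda$, tensoring with \eqref{eq:bimod} gives a natural class in $\Ext^N_\Lambda(\Psi D,D)$. Transport it along the stable isomorphism $\Psi(\tau_D)$ to a class $\theta_D\in\Ext^N_\Lambda(\Phi D,D)$. By \eqref{eq:equiv}, these classes extend to a natural family $\theta$ on $\A$.

Let $\xi$ be a short exact sequence in $\modd\Lambda$. Tensor it with \eqref{eq:bimod}, and identify $\Psi\xi$ with $\Phi\xi$ by Lemma \ref{lem:sigma}. This shows that $\iota\xi$ is good. By \eqref{eq:equiv} the hypothesis of Proposition \ref{prop:angles} holds, so $\M$ is $(n+2)$-angulated.

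Suppose that $J$ exists. By Theorem \ref{thm:root} and \eqref{eq:equiv}, the category $\C=\C(\modd\Lambda)$ has an autoequivalence $g$ which commutes with $R$ and satisfies
\begin{equation}\label{eq:root}
\Phi^{-1}\cong R^{3(n-2)}g^n.
\end{equation}

The category $\C$ has eight indecomposable objects. Six of them are rotations of $0\subseteq V_1$ and $0\subseteq V_2$, and have endomorphism ring $k$. The others are $\zeta$ and $R\zeta$. An endomorphism of $\zeta$ which factors through a sequence of projectives acts on $V_2$ as a sum of composites
\[
V_2\to V_1\to\Lambda\to V_2\qquad\text{and}\qquad V_2\to\Lambda\to V_1\to V_2 .
\]
All of these are zero. Hence $\zeta$ has endomorphism ring $E=\Lambda/(x^2)$ in $\C$, acting by scalars. The same is true of $R\zeta$, since $R$ is $\Lambda$-linear.

Every autoequivalence $h$ of $\C$ therefore permutes the isomorphism classes of $\zeta$ and $R\zeta$. It defines a ring automorphism $\chi(h)$ of $E$ by $h(\lambda1_\zeta)=\chi(h)(\lambda)1_{h\zeta}$. If $h$ commutes with $R$, the same formula holds for $R\zeta$. Hence $\chi$ is multiplicative on the autoequivalences which commute with $R$. We have $\chi(R)=\chi(\Psi)=1$ and $\chi(\sigma^*)=\sigma^{-1}$. So by \eqref{eq:root}, the automorphism $\varphi=\chi(g)$ satisfies $\varphi^n=\sigma$ on $E$.

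It follows that $\varphi$ has finite order on the residue field $k$. This automorphism of $k$ extends, with the same order, to the algebraic closure, which is purely inseparable over $k$. By the Artin--Schreier theorem, an algebraically closed field of positive characteristic has no non-trivial automorphism of finite order. Thus $\varphi$ is the identity modulo $x$.

Write $\varphi(x)=\mu x$ and $\varphi(s)=s+\nu x$ with $\mu,\nu\in k$. Then
\[
\varphi^n(x)=\mu^nx,\qquad\varphi^n(s)=s+(1+\mu+\cdots+\mu^{n-1})\nu x .
\]
The first equality gives $\mu^n=1$. If $\mu\neq1$, this makes the sum in the second equality vanish. If $\mu=1$, the sum vanishes because $p$ divides $n$. So $\varphi^n(s)=s\neq\sigma(s)$, a contradiction.
\end{proof}

\begin{remark}\label{rem:extri}
Regarded as an $n$-exangulated category, $\M$ has no extriangulated realisation either. Suppose that $\M$ is $n$-cluster tilting in an extriangulated category $\E$, that $\Ext^n_\E\cong\M(-,\Sigma-)$ on $\M$, and that the first $n+2$ terms of each angle are spliced from conflations. Apply the last condition to $P\to0\to\cdots\to0\to\Sigma P$. It shows that $P\to0$ is an inflation and $0\to P$ is a deflation for all $P\in\M$. By composition the same holds for every object of $\E$. So $\E$ is triangulated \cite[Section 7]{NP}, and $P[n]\cong\Sigma P$. Yoneda's lemma now gives $[n]\cong\Sigma$ as functors on $\M$, which contradicts Theorem \ref{thm:counter}.
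\end{remark}

\end{document}
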